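\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Connectivity by chains in CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Marugame, Matveev and Montgomery proved that chains connect a compact strictly pseudoconvex CR manifold if it has a pseudo-Einstein contact form of positive scalar curvature. We replace this assumption by a CR invariant inequality for closed curves, which on simply connected manifolds is necessary and sufficient for connectivity by minimizing chains. It holds on certain manifolds with negative curvature and no pseudo-Einstein form, and on circle bundles over $1/4$-pinched two-spheres, where the constant $1/4$ is optimal. We then show that connectivity can fail even for convex hypersurfaces. The strictly convex quartic $(1-|z|^2)(1-|w|^2)=\tau$ is connected by chains exactly when $\tau>35-8\sqrt{19}$, and every strictly pseudoconvex hypersurface has arbitrarily $C^{3,\nu}$-small perturbations which trap all chains through an open set.
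\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected strictly pseudoconvex CR manifold of dimension $2n+1$. We fix a contact form $\theta$ with positive Levi form $h$, and write $T$ for its Reeb field and $R$ for its Tanaka--Webster scalar curvature. Each direction transverse to $\ker\theta$ is tangent to exactly one \emph{chain}. These curves are the CR analogue of geodesics \cite{CM,Fef}. We call $M$ \emph{chain connected} if any two of its points lie on a common chain.

Nearby points always lie on a common chain, by results of Jacobowitz \cite{Jac1} and Koch \cite{Koch}. On the other hand, an example of Burns and Shnider on $S^{2n}\times S^1$ shows that a compact $M$ need not be chain connected, see \cite[p.~185]{Jac}. Cheng, Marugame, Matveev and Montgomery \cite{CMMM} discovered that chains are locally the geodesics of a Kropina metric
\[
F(\xi)=\frac{h(\xi)}{\theta(\xi)}+b(\xi),
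\]
where the 1-form $b$ is determined up to a closed form. We call such an $F$ a \emph{chain metric}; see Section \ref{sec:metrics}. They deduced that a compact $M$ is chain connected if it carries a pseudo-Einstein contact form with $R>0$ \cite[Corollary 1.6]{CMMM}. In that case $F=g/\theta$ with a Riemannian metric $g$. Kropina metrics with positive definite $g$ were studied further in \cite{CGMS,CJM}, where one finds results on complete manifolds, on homotopy classes and on multiplicity. We are not aware of an earlier weakening of the CR hypothesis, nor of a simply connected counterexample.

A piecewise smooth path $\gamma$ is \emph{positive} if $\theta(\dot\gamma)>0$ for all one-sided derivatives. For such a path put
\[
L(\gamma)=\int_\gamma F,\qquad \Theta(\gamma)=\int_\gamma\theta .
\]
Let $M$ be compact. If the universal cover $\widetilde M$ carries a chain metric, we set
\[
\Lambda=\inf\bigl\{L(\gamma)/\Theta(\gamma)\ :\ \gamma \text{ is a positive loop in }\widetilde M\bigr\},
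\]
and otherwise $\Lambda=-\infty$. The numerator depends neither on $\theta$ nor on the chain metric. Hence the condition $\Lambda>0$ is CR invariant. We begin with the following result.

\begin{theorem}\label{thm:main}
Let $M$ be compact with $\Lambda>0$. Then every homotopy class of paths between two distinct points contains a chain, whose lift to $\widetilde M$ minimizes $L$ among positive paths with the same endpoints. In particular, $M$ is chain connected.
\end{theorem}

For a pseudo-Einstein form one has $\Lambda\ge\min R/(n(n+1))$, so this contains the theorem of \cite{CMMM}. The next theorem shows that for simply connected $M$ no weaker hypothesis gives minimizing chains.

\begin{theorem}\label{thm:HR}
For a chain metric $F$ on a compact $M$, the following are equivalent:
\begin{itemize}
\item[(a)] there is $c>0$ such that $L\ge c\,\Theta$ for all positive loops in $M$;
\item[(b)] $F+df=g/\theta$ for a smooth function $f$ and a Riemannian metric $g$;
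\item[(c)] any two distinct points are joined by a chain which minimizes $L$ among all positive paths between them.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:nonneg}
Let $M$ be compact and let $\theta$ be pseudo-Einstein with $R\ge0$. The associated chain metric \eqref{Ftheta} satisfies {\rm(a)--(c)} if and only if no complete Reeb orbit is contained in $\{R=0\}$.
\end{corollary}

The number $\Lambda$ is modelled on Ma\~n\'e's critical value \cite{Mane,CIPP}. For the relation of that value to causality and to Hopf--Rinow theorems in other settings, see \cite{HJ,ABM}. Theorem \ref{thm:main} assumes no pointwise positivity, and it applies to circle bundles over K\"ahler manifolds with their invariant contact forms as follows.

\begin{theorem}\label{thm:bundles}
\begin{itemize}
\item[(A)] For each $n\ge2$ there is a circle bundle of dimension $2n+1$ with $\Lambda>0$ which has neither a pseudo-Einstein contact form nor a contact form with $R\ge0$.
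\item[(B)] A circle bundle over $S^2$ with $0<\max R\le4\min R$ has $\Lambda>0$, and so is chain connected. For every $\kappa>4$ there is one with $0<\max R<\kappa\min R$ which is not chain connected.
\end{itemize}
\end{theorem}

One would most like to drop the curvature hypothesis altogether, at least for simply connected manifolds or for boundaries of convex domains. This is impossible. For Reinhardt domains in $\C^2$ we can decide exactly when connectivity holds. Let $R_{\rm F}$ be the scalar curvature of the pseudo-Einstein form $\theta_{\rm F}=\im\partial\rho$ given by Fefferman's defining function $\rho$.

\begin{theorem}\label{thm:reinhardt}
Let $M$ be the smooth strictly pseudoconvex boundary of a bounded complete Reinhardt domain in $\C^2$. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is chain connected;
\item[(ii)] some chain meets both coordinate axes;
\item[(iii)] $R_{\rm F}>0$ everywhere;
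\item[(iv)] $\Lambda>0$.
\end{itemize}
For $0<\tau<1$, the strictly convex hypersurface
\[
M_\tau=\{|z|<1,\ |w|<1,\ (1-|z|^2)(1-|w|^2)=\tau\}
\]
has these properties if and only if $\tau>35-8\sqrt{19}\approx0.129$.
\end{theorem}

At the critical value of $\tau$ we have $R_{\rm F}\ge0$. Thus nonnegative curvature is insufficient even for convex real algebraic spheres. A much stronger failure can be produced locally, in any dimension.

\begin{theorem}\label{thm:trap}
Let $M$ be a strictly pseudoconvex hypersurface in a complex manifold, let $U$ be an open set meeting $M$, and let $0<\nu<1$. There are smooth strictly pseudoconvex hypersurfaces $M'$, equal to $M$ outside $U$ and arbitrarily $C^{3,\nu}$-close to $M$, with the following property: for a nonempty open set $U'\subset M'$, every chain which meets $U'$ is entirely contained in $U$.
\end{theorem}

Consequently, no nonempty $C^{3,\nu}$-open class of compact hypersurfaces consists of chain connected ones. The regularity is optimal, since hypersurfaces $C^4$-close to the sphere are chain connected (Remark \ref{rem:C4}).

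Theorems \ref{thm:HR} and \ref{thm:reinhardt} suggest that $\Lambda>0$ might characterize chain connectivity of simply connected manifolds. This is false as well.

\begin{theorem}\label{thm:monopole}
There is a compact simply connected strictly pseudoconvex CR manifold of dimension five which is chain connected and has $\Lambda=-\infty$.
\end{theorem}

We do not obtain a necessary and sufficient condition for connectivity by non-minimizing chains in general.

Section \ref{sec:metrics} collects formulas for chain metrics. Section \ref{sec:min} treats minimizing chains and proves Theorems \ref{thm:main} and \ref{thm:HR} and Corollary \ref{cor:nonneg}. Sections \ref{sec:reinhardt} and \ref{sec:bundles} deal with Reinhardt domains and circle bundles. Theorems \ref{thm:trap} and \ref{thm:monopole} are proved in Sections \ref{sec:trap} and \ref{sec:monopole}. Manifolds and tensors are of class $C^\infty$, and chains are oriented so as to be positive.

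\section{Chain metrics}\label{sec:metrics}

\subsection{The Kropina metric of a CR structure}
We use the conventions of \cite[Section 4]{CMMM}. For an admissible coframe we have $d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$, and $\omega_\alpha{}^\beta$ denotes the Tanaka--Webster connection form. We regard
\[
h(\xi)=h_{\alpha\bar\beta}\theta^\alpha(\xi)\theta^{\bar\beta}(\xi)
\]
as a nonnegative quadratic form on $TM$ with kernel $\R T$.

Restricting the Fefferman metric \cite{Fef,Lee} to a local section $\zeta=[e^{is}\theta\wedge\theta^1\wedge\dots\wedge\theta^n]$ of the Fefferman circle bundle gives the Kropina metric
\begin{equation}\label{Fzeta}
F_\zeta=\frac h\theta+\frac{2}{n+2}\bigl(ds-\im\omega_\alpha{}^\alpha\bigr)-\frac{R}{(n+1)(n+2)}\,\theta .
\end{equation}
It depends only on $\zeta$ and the CR structure, and its geodesics are the chains \cite[Section 4.3]{CMMM}. A \emph{chain metric} on an open subset or a cover of $M$ is a function which is locally the sum of some $F_\zeta$ and a closed 1-form. Equivalently, it is $h/\theta+b$ with
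\begin{equation}\label{db}
db=\frac{2}{n+2}\,\varrho-\frac{d(R\theta)}{(n+1)(n+2)},\qquad \varrho:=-d\im\omega_\alpha{}^\alpha .
\end{equation}
So a global chain metric exists if and only if the closed 2-form $\varrho$ is exact. If $\theta$ is pseudo-Einstein, that is $\varrho=d(R\theta)/n$, we get the chain metric
\begin{equation}\label{Ftheta}
F_\theta=\frac h\theta+\frac{R}{n(n+1)}\,\theta .
\end{equation}

For $\xi,X\in T_xM$ with $\theta(\xi)>0$, let $P_X(\xi)=\frac{d}{ds}\big|_{s=0}F(\xi+sX)$. This is linear in $X$, and
\begin{equation}\label{PT}
P_T(\xi)=F(T)-\frac{h(\xi)}{\theta(\xi)^2}.
\end{equation}
If the flow of a vector field $X$ preserves $F$, then $P_X(\dot\gamma)$ is constant along each geodesic $\gamma$, by Noether's theorem.

\subsection{Circle bundles and hypersurfaces}
Let $(B,\omega)$ be a K\"ahler manifold with $[\omega]/\ell$ integral. There is a circle bundle $M\to B$ with fibres of length $\ell$ and a connection form $\theta$ with $d\theta=\omega$. The complex structure of $B$ makes $M$ strictly pseudoconvex. Locally $\omega=i\partial\bar\partial\phi$ and
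\begin{gather*}
\theta=dt+\im\partial\phi,\qquad \theta^\alpha=dz^\alpha,\qquad h_{\alpha\bar\beta}=\phi_{\alpha\bar\beta},\\
\omega_\alpha{}^\alpha=\partial\psi,\qquad R=-h^{\alpha\bar\beta}\psi_{\alpha\bar\beta},\qquad\text{where }\psi=\log\det(\phi_{\alpha\bar\beta}).
\end{gather*}
Thus $\varrho$ is the Ricci form of $B$. Suppose $\mu$ is a constant and $\eta$ is a 1-form on an open subset or a cover of $B$ with $d\eta=\varrho-\mu\omega$. By \eqref{db},
\begin{equation}\label{Fbundle}
F=\frac h\theta+V\theta+\frac{2}{n+2}\,\eta,\qquad V=\frac{2\mu}{n+2}-\frac{R}{(n+1)(n+2)},
\end{equation}
is a chain metric. By the Gysin sequence, $M$ has a global chain metric only if $[\varrho]$ is a multiple of $[\omega]$ in $H^2(B;\R)$.

Now let $M$ be a hypersurface in $\C^n\times\C$ with coordinates $(z,w)$. The section $dw\wedge dz^1\wedge\dots\wedge dz^n$ defines a global chain metric $F^\circ$. It is invariant under the unitary maps preserving $M$, since these multiply the section by a constant. Where $M$ is given by $|w|^2e^{\phi(z)}=1$, the local formulas above apply with $t=\arg w$, and the section equals $iw\,\theta\wedge dz^1\wedge\dots\wedge dz^n$. Hence \eqref{Fzeta} gives
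\begin{equation}\label{Fcirc}
F^\circ=\frac h\theta+\frac{2}{n+2}\bigl(dt-\im\partial\psi\bigr)-\frac{R}{(n+1)(n+2)}\,\theta .
\end{equation}
On the unit sphere, $\phi=-\log(1-|z|^2)$, $\psi=(n+1)\phi$ and $R=-n(n+1)$. So there
\begin{equation}\label{Fsphere}
F^\circ=\frac h\theta+2\,dt-\theta=\frac{|dz|^2+|dw|^2}{\theta_0},\qquad \theta_0=\im(\bar z\cdot dz+\bar w\,dw).
\end{equation}

\section{Minimizing chains and proof of Theorems \ref{thm:main} and \ref{thm:HR}}\label{sec:min}

In this section $M$ is compact, and we consider two cases at once:
\begin{itemize}
\item $N=\widetilde M$ and $F$ is a chain metric;
\item $N=M$ and $F=h/\theta+b$ with an arbitrary 1-form $b$.
\end{itemize}
In both cases the deck group acts cocompactly and changes $F$ by exact forms. Let $d(x,y)$ be the infimum of $L$ over positive paths in $N$ from $x$ to $y$.

\begin{lemma}\label{lem:usc}
The function $d$ is less than $+\infty$ and upper semicontinuous. In particular, it is bounded above on compact sets.
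\end{lemma}

\begin{proof}
Let $\Phi_t$ be the Reeb flow. By Chow's theorem there is a piecewise smooth path $c:[0,1]\to N$ from $x$ to $\Phi_{-1}(y)$ tangent to $\ker\theta$. Then $\gamma(t)=\Phi_t(c(t))$ joins $x$ to $y$, and $\theta(\dot\gamma)=1$. Semicontinuity holds because a $C^1$-small change of a positive path keeps it positive and changes $L$ little.
\end{proof}

Let $|\gamma|$ denote length in the complete Riemannian metric $h+\theta^2$. For positive paths and vectors we have
\begin{equation}\label{est}
|\gamma|\le\Theta(\gamma)+\Bigl(\Theta(\gamma)\int_\gamma\frac h\theta\Bigr)^{1/2},
\qquad F\ge\frac{h}{2\theta}-C\theta ,
\end{equation}
where the second inequality holds over any given compact set, with $C$ depending on the set.

As in \cite{CJS,CGMS}, we obtain minimizers from causality theory. On $N\times\R$ consider the Lorentzian metric
\[
G=h+\theta\cdot(b-dx^0).
\]
Its future timelike vectors are the $(\xi,\dot x^0)$ with $\theta(\xi)>0$ and $\dot x^0>F(\xi)$. The vertical field $\partial/\partial x^0$ is future null and Killing. A positive path lifts to a null curve along which $x^0$ increases by $L$. A future null geodesic is either vertical or the lift of a geodesic of $F$ \cite[Theorem 2.1]{CMMM}. We need two standard facts, see \cite{Min}.
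\begin{itemize}
\item[(L1)] A sequence of future causal curves of bounded Riemannian length in a compact set subconverges uniformly to a continuous future causal curve or to a point.
\item[(L2)] If a continuous future causal curve is not a reparameterized null geodesic, its endpoints are joined by a future timelike curve.
\end{itemize}

\begin{lemma}\label{lem:limit}
Let $\gamma_k$ be positive paths in a compact set, from $x_k\to x$ to $y_k\to y$, with $\Theta(\gamma_k)$ bounded and $L(\gamma_k)\to l\in\R$. Then $(y,l)$ lies in the causal future of $(x,0)$. Suppose also that $l\le d(x,y)$, and that $x\ne y$ or $\liminf\Theta(\gamma_k)>0$. Then there is a geodesic of $F$ from $x$ to $y$ with $L=l$.
\end{lemma}

\begin{proof}
By \eqref{est}, $|\gamma_k|$ and $\int_{\gamma_k}|F|$ are bounded. So (L1) applies to the null lifts starting at $(x_k,0)$, which proves the first claim. A timelike curve from $(x,0)$ to $(y,l)$ would give $d(x,y)<l$. Hence under the additional assumptions the limit is a null geodesic or a point, by (L2). Its projection is not constant, because the endpoints and $\Theta$ pass to the limit. So it projects to the required geodesic.
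\end{proof}

\begin{proposition}\label{prop:min}
Suppose $L\ge c\,\Theta$ on all positive loops in $N$, with $c>0$. Then any two distinct points $p,q\in N$ are joined by a geodesic of $F$ with $L=d(p,q)$.
\end{proposition}

\begin{proof}
Closing up with a fixed path from $q$ to $p$, we see that $L(\gamma)\ge c\,\Theta(\gamma)-C_0$ for all positive paths from $p$ to $q$. Thus $d(p,q)$ is finite. Take a minimizing sequence with $L(\gamma_k)\le d(p,q)+1$. Then $\Theta(\gamma_k)\le C_1$. Since $F$ need not be bounded below or invariant under deck transformations, we still have to keep $\gamma_k$ in a compact set.

Every subpath $\sigma$ of $\gamma_k$, from $x$ to $y$ say, satisfies
\begin{equation}\label{almost}
L(\sigma)\le d(x,y)+1 .
\end{equation}
We claim that \eqref{almost} and $|\sigma|=1$ imply $\Theta(\sigma)\ge\varepsilon$ for a uniform $\varepsilon>0$. All three conditions are invariant under deck transformations, so we may assume that $\sigma$ lies in a fixed compact set. Then $L(\sigma)$ is bounded above by Lemma \ref{lem:usc}. If $\Theta(\sigma)\le1$, the second inequality in \eqref{est} bounds $\int_\sigma h/\theta$ by a constant $C_2$. The first then gives $1\le\Theta(\sigma)+(C_2\Theta(\sigma))^{1/2}$, which proves the claim.

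Cutting $\gamma_k$ into pieces of Riemannian length one, we get $|\gamma_k|\le1+C_1/\varepsilon$. Now apply Lemma \ref{lem:limit} with $l=d(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:min} on $\widetilde M$ to the endpoints of a lift of the homotopy class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HR}]
Here $N=M$. The implication (b)$\Rightarrow$(a) holds because $g\ge c\,\theta^2$ for some $c>0$, and (a)$\Rightarrow$(c) is Proposition \ref{prop:min}. Under either (a) or (c), every positive loop has $L\ge0$: otherwise, inserting its iterates would give $d\equiv-\infty$. Hence $d(x,y)\ge-d(y,x)$, and $d$ is bounded by Lemma \ref{lem:usc}.

\smallskip
(a)$\Rightarrow$(b). We show that $G$ is globally hyperbolic. By (L2), a closed causal curve would yield a positive loop with $L\le0$, contrary to (a).

Next, causal futures of points are closed. Indeed, let $(y,s)$ be in the closure of the causal future of $(x,0)$. Then it is a limit of points of the timelike future. So there are positive paths $\gamma_k$ from $x$ to $y_k\to y$ with $L(\gamma_k)\to l\le s$. Here $l$ is finite because $d$ is bounded, and $\Theta(\gamma_k)$ is bounded by (a). By Lemma \ref{lem:limit}, $(y,l)$ is in the causal future of $(x,0)$. So is $(y,s)$, by adding a vertical segment. The same argument applies to causal pasts.

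As $d$ is bounded below, $x^0$ is bounded on each causal diamond. So the diamonds are compact, and $G$ is globally hyperbolic \cite{BS07}. A globally hyperbolic spacetime has a smooth spacelike Cauchy hypersurface \cite{BS03}. Every inextendible causal curve, in particular every vertical line, meets it transversally and exactly once. It is therefore a graph $x^0=-f$. Its induced metric $g=h+\theta\cdot(b+df)$ is Riemannian, which is (b).

\smallskip
(c)$\Rightarrow$(a). We adapt the construction of static curves in Aubry--Mather theory \cite{Mane}. Suppose (a) fails, so that there are positive loops with $L/\Theta\to0$. Parameterize them periodically with $\theta(\dot\gamma)=1$. Fix $x_0\in M$ and put $u=d(x_0,\cdot)$. The excess
\[
L(\gamma|_{[s,t]})-u(\gamma(t))+u(\gamma(s))
\]
is nonnegative and additive, and its mean per unit time is $L/\Theta$. So for each integer $k$ one of the loops has an arc of duration $k$ with excess at most $1/k$.

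The $k+1$ points $(\gamma(i),u(\gamma(i)))$ at integer times on this arc lie in a fixed compact subset of $M\times\R$. Two of them are therefore at a distance which tends to zero with $1/k$. Passing to a subsequence, we get positive paths $\gamma_k$ of duration at least $1$, with $L(\gamma_k)\to0$, both of whose endpoints converge to a point $x$.

Split $\gamma_k$ at time $1/2$ into $\gamma_k'$ and $\gamma_k''$. Since $d$ is bounded below, we may assume that $\gamma_k(1/2)\to y$, $L(\gamma_k')\to l$ and $L(\gamma_k'')\to-l$. Inserting $\gamma_k''$ into loops and paths and using Lemma \ref{lem:usc}, we find
\begin{equation}\label{static}
l\le d(x,y),\qquad d(p,q)\le d(p,y)-l+d(x,q)\quad\text{for all }p,q.
\end{equation}
By Lemma \ref{lem:limit} applied to $\gamma_k'$, there is a chain $c$ from $x$ to $y$ with $L(c)=l$. Let $p$ be an interior point of $c$, dividing it into $c_1$ and $c_2$. As $d(p,y)\le L(c_2)=l-L(c_1)$, \eqref{static} gives
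\[
L(c_1)+d(p,q)\le d(x,q)\quad\text{for all }q.
\]
For $q\ne p$ let $\sigma$ be a minimizing chain from $p$ to $q$. Then $c_1$ followed by $\sigma$ is minimizing, and by (L2) it has no corner. So every $q$ lies on the maximal extension of the chain $c$. This is absurd, since a smooth curve has measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonneg}]
Put $r=R/(n(n+1))$. If a Reeb orbit lies in $\{r=0\}$, then (b) would give $Tf\ge c>0$ along it, which is impossible for a bounded $f$.

Otherwise, by compactness there is $t_0$ such that $\bar r=t_0^{-1}\int_0^{t_0}r\circ\Phi_t\,dt$ is positive everywhere. The function $f=t_0^{-1}\int_0^{t_0}(t_0-t)\,r\circ\Phi_t\,dt$ satisfies $Tf=\bar r-r$. Completing the square, we get on positive vectors
\[
F_\theta+\varepsilon\,df\ge\bigl((1-\varepsilon)r+\varepsilon\bar r-C\varepsilon^2\bigr)\theta .
\]
For small $\varepsilon>0$ the coefficient is positive, which gives (a).
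\end{proof}

\section{Reinhardt domains and proof of Theorem \ref{thm:reinhardt}}\label{sec:reinhardt}

\subsection{The criterion}
Here $M$ is a three-sphere on which the torus acts by rotating $z$ and $w$, with generators $X_1$ and $X_2$. The orbit space is an interval, whose endpoints are the circles in which $M$ meets the axes. In this subsection $\theta=\theta_{\rm F}$. This form and the chain metric $F_\theta=h/\theta+R_{\rm F}\theta/2$ are invariant under the torus.

The Reeb field $T$ is tangent to the torus orbits. To see this off the axes, note that the invariant functions $\theta(X_j)$ have differentials $-X_j\lrcorner\,d\theta$, which annihilate $T$. At least one of these differentials is nonzero, as $\ker d\theta$ is a line. Its kernel is then the tangent plane of the orbit. On the axes, $T$ is tangent to the two circles because its flow commutes with the torus.

The implication (iii)$\Rightarrow$(iv) follows from \eqref{Ftheta}, (iv)$\Rightarrow$(i) is Theorem \ref{thm:main}, and (i)$\Rightarrow$(ii) is trivial.

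Assume (ii), and let $\gamma$ be a chain meeting both axes. Each $X_j$ vanishes at a point of $\gamma$, so both conserved quantities $P_{X_j}(\dot\gamma)$ are zero. At each point $T$ is a combination of $X_1$ and $X_2$. Hence $P_T(\dot\gamma)=0$, and by \eqref{PT}
\begin{equation}\label{Ralong}
R_{\rm F}=2h(\dot\gamma)/\theta(\dot\gamma)^2\quad\text{along }\gamma .
\end{equation}
Since $\gamma$ meets every orbit, $R_{\rm F}\ge0$ on $M$.

Suppose $R_{\rm F}$ vanishes somewhere. Then it vanishes at a point of $\gamma$, and there $\dot\gamma$ is parallel to $T$ by \eqref{Ralong}. The Reeb orbit through this point stays in one torus orbit, so $F_\theta=0$ along it. As $F_\theta\ge0$ on all positive vectors, this Reeb orbit is minimizing and hence a chain. By uniqueness it is $\gamma$. But $\gamma$ does not stay in one torus orbit. This proves (iii).

\subsection{The quartics}
The function $\log(1-|z|^2)+\log(1-|w|^2)$ has negative definite real Hessian on the bidisc, so $M_\tau$ is strictly convex.

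The difference $F^\circ-F_{\theta_{\rm F}}$ is the differential of a torus invariant function, and so vanishes on vectors tangent to the orbits. Now let $\theta$ be the contact form used in \eqref{Fcirc}. Off the axes, define $m$ as the minimum of $F^\circ(\xi)$ over vectors tangent to the orbit with $\theta(\xi)=1$. Since the Reeb field $T_{\rm F}$ of $\theta_{\rm F}$ is tangent to the orbits, $m$ has the same sign as $R_{\rm F}$, and
\begin{equation}\label{mR}
m\le R_{\rm F}/(2\theta(T_{\rm F})).
\end{equation}

Write $z=e^{x/2+is}$, and let primes denote derivatives in $x$. Then
\[
\theta=dt+\phi'ds,\quad h=\phi''\bigl(\tfrac14dx^2+ds^2\bigr),\quad \psi=\log\phi''-x,\quad R=-\psi''/\phi''.
\]
Put $k=\phi+\psi$. For $dx(\xi)=0$, $\theta(\xi)=1$ and $ds(\xi)=a$, formula \eqref{Fcirc} reads
\[
F^\circ(\xi)=\phi''a^2-\frac23k'a+\frac23+\frac{\psi''}{6\phi''},
\qquad\text{so}\qquad m=\frac{9\phi''+3k''-2k'^2}{18\phi''}.
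\]

On $M_\tau$ set $u=|z|^2/(1-|z|^2)$, $v=|w|^2/(1-|w|^2)$ and $W=u+v+2uv$. Then $(1+u)(1+v)=1/\tau$ and $\phi=\log(1+1/v)$. We compute
\begin{gather*}
u'=u(1+u),\qquad v'=-u(1+v),\qquad W'=u(v-u),\\
\phi'=\frac uv,\qquad \phi''=\frac{uW}{v^2},\qquad k=\log W-3\log v-\log\tau,\\
k'=\frac{3u(1+v)}v+\frac{u(v-u)}W,\\
k''=3u(1+u)+\frac{3uW}{v^2}+\frac{u(v-3u-2u^2)}W-\frac{u^2(v-u)^2}{W^2}.
\end{gather*}
Substitution gives $m=vQ/(18W)$, where
\[
Q=18-9uv+\frac{6uv(2+u+v)}W+\frac{(u-v)^2(12W-5uv)}{W^2}.
\]
As $u\to0$, $m$ tends to $1+2v/3$. So $R_{\rm F}>0$ on $\{z=0\}$ by \eqref{mR}, and on $\{w=0\}$ by symmetry.

The last term of $Q$ is nonnegative and vanishes when $u=v$. Put $e=1/\tau-1$ and $y=uv$. The sum of the other terms is
\[
18-9y+\frac{6y(2+e-y)}{e+y}.
\]
This is a concave function of $y$, equal to $18$ at $y=0$. The largest value of $y$ is $u_0^2$, attained at $u=v=u_0:=\tau^{-1/2}-1$, and there $Q=18+6u_0-9u_0^2$. Hence $R_{\rm F}>0$ everywhere if and only if $u_0<(1+\sqrt{19})/3$, that is, $\tau>(\sqrt{19}-4)^2=35-8\sqrt{19}$. In the case of equality, $R_{\rm F}\ge0$. Theorem \ref{thm:reinhardt} is proved.

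\section{Circle bundles and proof of Theorem \ref{thm:bundles}}\label{sec:bundles}

\subsection{Negative curvature}
Let $n\ge2$ and $B=\C P^{n-1}\times\Sigma$, where $\Sigma$ is a compact Riemann surface of genus at least two. Take $\omega=\omega_1+\omega_2$ with Ricci form $\varrho=\omega_1-n\omega_2$. The class $[\omega]/2\pi$ is rational, so there is a circle bundle $M$ with $d\theta=\omega$, and $R=-1$.

Since $[\varrho]$ is not a multiple of $[\omega]$, the manifold $M$ has no global chain metric, and hence no pseudo-Einstein form. For $\widehat\theta=e^\Upsilon\theta$ one has \cite{Lee}
\begin{equation}\label{Rhat}
e^\Upsilon\widehat R=R+(n+1)\Delta_b\Upsilon-n(n+1)\Upsilon_\alpha\Upsilon^\alpha .
\end{equation}
Integrating over $M$ shows that $\widehat R$ is negative somewhere.

On the upper half-plane covering $\Sigma$, the metric is $(dx^2+dy^2)/(2ny^2)$ and $\omega_2=d(dx/(ny))$. We use \eqref{Fbundle} with $\mu=1$ and $\eta=-(n+1)\,dx/(ny)$. Then $\eta(\xi)^2\le2(n+1)^2h(\xi)/n$. Completing the square, we get on positive vectors
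\[
\frac F\theta\ge\frac{2n+3}{(n+1)(n+2)}-\frac{2(n+1)^2}{n(n+2)^2}=\frac{n^2-2}{n(n+1)(n+2)^2}>0 .
\]
Thus $\Lambda>0$, which proves (A).

\subsection{Quarter pinching}
Let $B=S^2$. The metric $h$ has area form $dA=\omega/2$ and Gauss curvature $K=2R$. Let $\overline K$ be the mean of $K$. Formula \eqref{Fbundle} with $\mu=\overline K/2$ gives the global chain metric
\begin{equation}\label{Fpinch}
F=\frac h\theta+\frac{4\overline K-K}{12}\,\theta+\frac23\,\eta,\qquad d\eta=(K-\overline K)\,dA .
\end{equation}
Multiplying $\theta$ by a constant, we may assume $\min K=1$, so that $K\le4$. If $K$ is constant, take $\eta=0$; then $F\ge\theta/4$. Otherwise $1<\overline K<4$, and we put $a^2=(4-\overline K)(\overline K-1)$ with $a>0$.

We claim that every closed piecewise smooth curve $c$ in $B$ satisfies
\begin{equation}\label{flux}
\Bigl|\int_c\eta\Bigr|\le a\operatorname{length}(c).
\end{equation}
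After approximating $c$ by a geodesic polygon in general position and splitting it at its crossings, we may assume that $c$ is simple. Let $D$ be a side of $c$ on which $I=\int_D(K-\overline K)\,dA$ is nonnegative. Let $A$ be the area of $B$ and $sA$ that of $D$. Estimating the integral on $D$ and on its complement gives
\[
I\le(4-\overline K)\,sA,\qquad I\le(\overline K-1)(1-s)A .
\]
Since $K\ge1$, the L\'evy--Gromov inequality \cite[Appendix C]{Gro} states that $\operatorname{length}(c)\ge A\sqrt{s(1-s)}$. Therefore $I^2\le a^2\operatorname{length}(c)^2$, and \eqref{flux} follows from Stokes' theorem.

On positive vectors, $h/\theta+a^2\theta/9\ge\frac23a\sqrt h$. By \eqref{Fpinch} and \eqref{flux}, every positive loop in $M$ satisfies
\[
L\ge\Bigl(\frac{\overline K-1}{3}-\frac{a^2}9\Bigr)\Theta=\frac{(\overline K-1)^2}{9}\,\Theta .
\]
Hence $\Lambda>0$.

It remains to prove optimality. Fix $4<\kappa'<\kappa$, and let $\omega_0$ be the round K\"ahler form on $\C P^1$ whose circle bundle is the unit sphere of $\C^2$. Its Gauss curvature is $4$. Take a rotation invariant function $\chi$ with $0\le\chi\le\kappa'-1$, supported near a pole and equal to $\kappa'-1$ at that pole. Let $\bar\chi$ be its mean. Solving a Poisson equation, we find a rotation invariant $\omega=e^f\omega_0$ of the same area with
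\[
K=4e^{-f}(1+\chi-\bar\chi).
\]
As the support shrinks, $\chi\to0$ in $L^2$, so $\bar\chi\to0$ and $f\to0$ uniformly. Thus eventually $0<\max K<\kappa\min K$, while $K>16=4\overline K$ at the pole. By \eqref{Fpinch}, the fibre over the pole has $L<0$. The total space is $S^3$, so $\Lambda<0$.

Write $\omega=\omega_0+i\partial\bar\partial\varphi$ with $\varphi$ rotation invariant. The circle bundle is the Reinhardt hypersurface $(|z|^2+|w|^2)e^{\varphi([z:w])}=1$. By Theorem \ref{thm:reinhardt} it is not chain connected. This completes the proof of (B).

\section{Trapped chains and proof of Theorem \ref{thm:trap}}\label{sec:trap}

The idea is to force all chains through certain points to have a very negative conserved momentum. On the sphere, chains with such momentum are small circles.

Let $S$ be the unit sphere of $\C^n\times\C$. Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ near $0$ and supported in $(-1,1)$, and put
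\[
S_\delta=\bigl\{|z|^2+|w|^2=1+500\,\chi(|z|/\delta)\,|z|^4\bigr\}.
\]
This hypersurface agrees with $S$ where $|z|\ge\delta$. The perturbation has $C^{3,\nu}$-norm $O(\delta^{1-\nu})$, so $S_\delta$ is strictly convex for small $\delta$.

\begin{lemma}\label{lem:trap}
For small $\delta$, the circle $\{z=0\}\subset S_\delta$ has a neighborhood $U_\delta$ such that every chain meeting $U_\delta$ stays in $\{|z|\le9/20\}$.
\end{lemma}

\begin{proof}
Let $\delta<1/4$, and let $X$ generate the rotation of $w$. It preserves $F^\circ$, so $P_X$ is conserved. On $\{|z|<1\}$, $X$ is the Reeb field of the contact form in \eqref{Fcirc}. Hence $P_X\le F^\circ(X)$ there, by \eqref{PT}.

Near $z=0$ we have $\phi=|z|^2+(\frac12-500)|z|^4+O(|z|^6)$, which gives $\psi=-999(n+1)|z|^2+O(|z|^4)$. So on $\{z=0\}$ we have $R=999\,n(n+1)$ and
\[
F^\circ(X)=\frac{2-999\,n}{n+2}<-300 .
\]
Let $U_\delta=\{|z|<\delta,\ F^\circ(X)<-300\}$, and let $\gamma$ be a chain meeting $U_\delta$. Then $P_X(\dot\gamma)<-300$ along all of $\gamma$.

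Consider a maximal arc of $\gamma$ in $\{|z|>\delta\}$. It has an endpoint on $\{|z|=\delta\}$. It is also part of a chain of $S$, that is, of the intersection of $S$ with a complex affine line \cite{Jac}. This is a Euclidean circle, of radius $r\le1$ say, and its positive unit tangent $\xi$ has $\theta_0(\xi)=r$. By \eqref{Fsphere}, and since $|X|\le1$ and $\theta_0(X)\le1$,
\[
-300>P_X(\xi)=\frac{2\langle\xi,X\rangle}{r}-\frac{\theta_0(X)}{r^2}\ge-\frac3{r^2}.
\]
So $r<1/10$, and the arc lies in $\{|z|\le\delta+1/5\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Choose $p\in M\cap U$. By the normal form of Chern and Moser \cite{CM}, applied to a finite jet and followed by a Cayley transform, there are holomorphic coordinates near $p$ in which $p\in S$ and $M$ is given by
\[
|z|^2+|w|^2=1+E(z,w),\qquad E=O(|(z,w)-p|^4).
\]
Multiply $E$ by a standard cutoff which vanishes within distance $\varepsilon$ of $p$ and equals $1$ beyond distance $2\varepsilon$. This changes $M$ by $O(\varepsilon^{1-\nu})$ in $C^{3,\nu}$. We may therefore assume that $M$ coincides with $S$ in a neighborhood $U_1\subset U$ of $p$.

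The set $S\cap\{|z|\le1/2\}$ is a proper compact subset of $S$. A high power of a loxodromic automorphism of the ball, with attracting point $p$ and repelling point outside this set, maps it into $U_1$. Fix such an automorphism $\Psi$. It is holomorphic near the closed ball. Define $M'$ by replacing $\Psi(S\cap\{|z|<1/2\})$ with $\Psi(S_\delta\cap\{|z|<1/2\})$. As $\delta\to0$, the change tends to zero in $C^{3,\nu}$. Chains are invariant under local biholomorphisms, so $U'=\Psi(U_\delta)$ has the required property by Lemma \ref{lem:trap}.
\end{proof}

\begin{remark}\label{rem:C4}
Let $r$ be a defining function of a hypersurface in $\C^{n+1}$. Fefferman's contact form is $J^{-1/(n+2)}\im\partial r$, where the Monge--Amp\`ere determinant $J$ involves two derivatives of $r$ \cite{Fef}. The scalar curvature of $\im\partial r$ involves four derivatives of $r$. By \eqref{Rhat}, $R_{\rm F}$ is therefore a continuous function of the 4-jet of $r$. So hypersurfaces $C^4$-close to $S$ have $R_{\rm F}>0$ and are chain connected. Thus $C^{3,\nu}$ cannot be replaced by $C^4$ in Theorem \ref{thm:trap}.
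\end{remark}

\section{Connectivity without a global chain metric and proof of Theorem \ref{thm:monopole}}\label{sec:monopole}

We construct a circle bundle on which a chain metric exists outside any one of three thin tubes, and on which minimizers avoid these tubes. Barriers of this kind are used for Finsler metrics in \cite{CGM}. Here the barrier has to come from the curvature of the CR structure itself.

Let $\omega_0$ be the round K\"ahler form on $S^2$ which equals its Ricci form, so that $\int\omega_0=4\pi$. Fix three points of $S^2$, and let $D_i(r)$, $i=1,2,3$, be the closed round discs of radius $r$ about them. For small $\delta$, take $\chi$ with $0\le\chi\le600$, equal to $600$ on each $D_i(2\delta)$ and vanishing outside the discs $D_i(3\delta)$. Let $\bar\chi=O(\delta^2)$ be its mean.

Solving a Poisson equation, we get $\omega_*=e^f\omega_0$ with $\int\omega_*=4\pi$ and Ricci form $\varrho_*=(1-\chi+\bar\chi)\omega_0$. We have $\|\chi\|_{L^p}=O(\delta^{2/p})$. Elliptic estimates with $p=3/2$ and $p=3$ show that $f=O(\delta^{4/3})$, and that $\varrho_*-\omega_*=d\eta_*$ with $\eta_*=O(\delta^{2/3})$, both uniformly on $S^2$.

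Choose smooth 1-forms $\beta_i$ on $S^2$ with $d\beta_i=\omega_*$ outside $D_i(\delta)$. Then choose an integer $j$ so large that $1/j$ and $\sup|\beta_i|/j$ are at most $\delta^2$. On $B=S^2\times S^2$ put
\[
\omega=(1+1/j)\,\omega_*\oplus\omega_0 ,
\]
and write $h=h_1+h_2$ accordingly. Let $M$ be the circle bundle with fibre length $4\pi/j$. Its Euler class $\pm(j+1,j)$ is primitive, so $M$ is simply connected. This class is not proportional to $[\varrho]=(4\pi,4\pi)$. Hence $M$ has no global chain metric, and $\Lambda=-\infty$.

Take $\mu=1$ in \eqref{Fbundle}, so that $V=\frac13+\frac{\chi}{12}+O(\delta^{4/3})$. The Kropina metric
\[
F_i=\frac h\theta+V\theta+\frac12\bigl(\eta_*-\beta_i/j\bigr)
\]
is defined on all of $M$. It is a chain metric outside the preimage $Z_i$ of $D_i(\delta)\times S^2$. Absorbing the last term into $h_1/(2\theta)$, we get on positive vectors
\begin{equation}\label{lower}
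\begin{aligned}
F_i&\ge\frac{h_1}{2\theta}+\frac{\chi}{12}\theta+\frac{h_2}\theta+\Bigl(\frac13-O(\delta^{4/3})\Bigr)\theta\\
&\ge\sqrt{\chi h_1/6}+\Bigl(\frac2{\sqrt3}-O(\delta^{4/3})\Bigr)\sqrt{h_2}.
\end{aligned}
\end{equation}

Let $p\ne q$ be points of $M$. Choose $i$ such that neither lies over $D_i(3\delta)\times S^2$. By the first line of \eqref{lower} and Proposition \ref{prop:min}, there is a minimizing geodesic $\gamma$ of $F_i$ from $p$ to $q$. It suffices to show that $\gamma$ avoids $Z_i$, for then it is a chain.

Suppose it does not. Then $\gamma$ has a subarc $\sigma$ which meets $Z_i$ and has both endpoints over $\partial D_i(3\delta)\times S^2$. Let $d_2$ be the distance between the projections of these endpoints to the second factor. It is bounded independently of $\delta$. The projection of $\sigma$ to the first factor crosses $D_i(2\delta)\setminus D_i(\delta)$ twice, so \eqref{lower} gives
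\[
L(\sigma)\ge\frac2{\sqrt3}\,d_2+20\,\delta-o(\delta).
\]

We build a competitor as follows. In $B$, first follow a shortest path in the second factor, and then the shorter arc of $\partial D_i(3\delta)$ in the first. Along this curve $\chi=0$. Lift it to $M$ with $\theta=\sqrt{h/V}$, so that $h/\theta+V\theta=2\sqrt{Vh}$. Finally, run along the fibre to the endpoint of $\sigma$, at a cost of $O(\delta^2)$. The resulting positive path has
\[
L\le\frac2{\sqrt3}\,(d_2+3\pi\delta)+o(\delta)\le\frac2{\sqrt3}\,d_2+11\,\delta+o(\delta).
\]
All error terms are uniform in $p$ and $q$. For small $\delta$ this contradicts the minimality of $\gamma$, and Theorem \ref{thm:monopole} follows.

\end{document}
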